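\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RS}{\R^{2}\times\Sph^{1}}
\newcommand{\Db}{\overline{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the existence of periodic monopoles}
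\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foscolo proved by gluing that there exist irreducible $SO(3)$ monopoles on
$\RS$, with Dirac singularities and Cherkis--Kapustin boundary conditions. We
give a short proof of this theorem, valid without any assumption of large mass.
We solve Dirichlet problems for a Hermitian metric on an explicit rank $2$
bundle and pass to the limit. The uniform bound needed for this comes from a
single branch point of the spectral curve.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{monopole} on an oriented Riemannian $3$--manifold is a pair $(A,\Phi)$,
consisting of a connection on a principal bundle and a section of the adjoint
bundle, which satisfies the \emph{Bogomolny equation}
\begin{equation}\label{eqn:Bogomolny}
\ast F_{A}=d_{A}\Phi .
\end{equation}
Monopoles on $\RS$, possibly singular at finitely many points, are called
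\emph{periodic}. Their study goes back to Cherkis and Kapustin \cite{CK1,CK2},
who formulated the boundary conditions and proposed the $4$--dimensional moduli
spaces as examples of gravitational instantons. For structure group $SO(3)$ the
boundary conditions depend on a charge $k$, on singular points
$p_{1},\dots,p_{n}$, on a mass $v$, on a holonomy $b$ and on a centre
$(\mu,\alpha)$, \emph{cf.}\ Definition \ref{def:BC}.

Foscolo \cite{F1} showed that for generic parameters the moduli space
$\mathcal{M}_{n,k}$, if not empty, is a smooth hyperk\"ahler manifold of
dimension $4k-4$. The main theorem of \cite{F2} is that irreducible solutions
exist when $v$ is large, and for every $v$ when $n<2(k-1)$. The purpose of this
paper is to give a simple proof of that theorem, in the following form.

\begin{thm}\label{thm:Main}
Fix integers $k\geq 1$ and $0\leq n\leq 2k$, distinct points
$p_{i}=(m_{i},t_{i})\in\C\times\R/2\pi\Z$ for $i=1,\dots,n$, and parameters
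$v,b,\alpha\in\R$ and $\mu\in\C$. Set
$z_{\ast}=\frac12(m_{1}+\dots+m_{n}-\mu)$ and assume that
\begin{itemize}
\item[(i)] $v>0$ if $n=2k$;
\item[(ii)] $z_{\ast}\notin\{m_{1},\dots,m_{n}\}$ if $k=1$.
\end{itemize}
Then there exists an irreducible $SO(3)$ periodic monopole satisfying the
boundary conditions with these parameters. It does so with every rate
$\tau<\frac12$ at the singularities and with rate $1$ at infinity.
\end{thm}

Both hypotheses are among those of \cite{F2}. Corollary \ref{cor:Existence}
places the solution in the weighted Sobolev configuration spaces used there.

The proof in \cite{F2} glues charge $1$ Euclidean monopoles to a sum of
periodic Dirac monopoles. It needs uniform weighted estimates for the
linearised equation, in two different regimes, and an analysis of a
$3$--dimensional space of obstructions. In return it describes the solutions as
superpositions of charge $1$ monopoles, which our method does not.

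The work closest to ours is by Mochizuki, who classified periodic monopoles in
terms of parabolic difference modules \cite{M2}. This is a far more general
result, and we claim no novelty for the wider range of parameters in Theorem
\ref{thm:Main}. His existence proof rests on \cite{M1}, where Dirichlet
problems are solved on an exhaustion and a $C^{0}$--bound is deduced from
stability, by way of the Donaldson functional and the theory of Simpson
\cite{Simpson} and Uhlenbeck--Yau \cite{UY}. For $n=0$ there is also a route
through the Nahm transform and parabolic Higgs bundles, \emph{cf.}\ Harland
\cite{Harland}.

We take the exhaustion scheme from \cite{M1}, and simplify the two difficult
steps.
\begin{itemize}
\item[(A)] \emph{The $C^{0}$--bound.} As in \cite{UY}, a degenerating sequence
of metrics leaves behind a projection of class $W^{1,2}$. In our case this
projection selects a root of $\lambda^{2}-P(z)\lambda+Q(z)=0$, the spectral
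curve of \cite{CK1,CK2}. No root is of class $W^{1,2}$ near a branch point, and
this ends the argument. Degrees, stability, the Donaldson functional and the
regularity theorem for weakly holomorphic subbundles are not needed.
\item[(B)] \emph{The boundary conditions.} In Yang's triangular gauge
\cite{Yang} the equation for the off-diagonal part of the metric is linear. One
integration by parts in the manner of Agmon \cite{Agmon} gives its decay, both
at the singularities and at infinity. The diagonal part then satisfies a
Poisson equation.
\end{itemize}
Apart from textbook analysis and topology, the only result we quote is
Donaldson's solution of the Dirichlet problem on a compact domain
\cite{Donaldson}, which holds for all holomorphic bundles.

\subsection*{Plan of the paper}
Section \ref{sec:Preliminaries} recalls the boundary conditions and rewrites
\eqref{eqn:Bogomolny} as an equation for a Hermitian metric. In Section
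\ref{sec:Approximate} we define the bundle and a metric that solves this
equation outside a compact set. Steps (A) and (B) are carried out in Sections
\ref{sec:Deformation} and \ref{sec:Asymptotics}, and Section
\ref{sec:Existence} concludes.

\section{Preliminaries}\label{sec:Preliminaries}

Let $X=(\C\times\R/2\pi\Z)\setminus\{p_{1},\dots,p_{n}\}$, with coordinates
$z=x+iy=re^{i\theta}$ and $t$, and orientation $dx\wedge dy\wedge dt$. We set
$\Delta=\partial_{x}^{2}+\partial_{y}^{2}+\partial_{t}^{2}$ and
$k_{\infty}=2k-n$. An \emph{end} of $X$ is either a region $\{r>R\}$ with $R$
large or a small punctured ball about some $p_{i}$. In the second case $\rho$
denotes the distance from $p_{i}$.

\subsection{Boundary conditions}

An abelian monopole $(A,i\phi)$ on a Hermitian line bundle $L$ induces an
$SO(3)$ monopole on $\underline{\R}\oplus L$. Each end carries a \emph{model}
of this kind. At $p_{i}$ it is the Dirac monopole $\phi=-\frac{1}{2\rho}$.
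Since a punctured ball is simply connected, $\phi$ determines $(L,A)$ up to
isomorphism. At infinity the sections of $L$ are the functions with
$\zeta(z,t+2\pi)=e^{ik_{\infty}\theta}\zeta(z,t)$, and the model is
\begin{equation}\label{eqn:Model}
\phi=\frac{k_{\infty}}{2\pi}\log r+\Re f,\qquad
A=i\Big(\Im f\,dt+\frac{\alpha+k_{\infty}(\pi-t)}{2\pi}\,d\theta\Big),
\end{equation}
with $f=v+ib+\frac{\mu}{2\pi z}$. We state the conditions of \cite{CK1,CK2} as
they appear in \cite[\S3.1]{F2}.

\begin{definition}\label{def:BC}
A smooth pair $(A,\Phi)$ on an $SO(3)$--bundle $V\to X$ \emph{satisfies the
boundary conditions} with rate $\tau>0$ if over each end there is an
isomorphism $V\simeq\underline{\R}\oplus L$ under which it differs from the
model by a term $\xi$ with
\begin{equation}\label{eqn:Decay}
\begin{aligned}
|\xi|&=O(\rho^{-1+\tau}), & |\nabla_{A}\xi|+|[\Phi,\xi]|&=O(\rho^{-2+\tau})
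&&\text{at }p_{i},\\
|\xi|&=O(r^{-1-\tau}), & |\nabla_{A}\xi|+|[\Phi,\xi]|&=O(r^{-2-\tau})
&&\text{at infinity.}
\end{aligned}
\end{equation}
The pair is \emph{irreducible} if no non-zero section $\sigma$ of $V$ satisfies
$\nabla_{A}\sigma=0=[\Phi,\sigma]$.
\end{definition}

A translation in $t$ only changes $\alpha$, so we assume that
$0<t_{i}<2\pi$ for all $i$.

\subsection{Monopoles and Hermitian metrics}

The formalism of this subsection is standard, \emph{cf.}\
\cite{Hitchin,CH,M2}. We call a complex vector bundle $E\to X$
\emph{holomorphic} if it is given by local frames whose transition matrices are
holomorphic in $z$ and independent of $t$. The operator
$\Db=(2\partial_{\bar z},\partial_{t})$ then acts on sections of $E$ and of
$\End E$. In a holomorphic frame we also use $D=(2\partial_{z},\partial_{t})$,
so that $\Db\cdot D=\Delta$.

A Hermitian metric $|e|^{2}=e^{\dagger}He$ determines a unique unitary pair
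$(A,\Phi)$ with $(\nabla_{x}+i\nabla_{y},\nabla_{t}-i\Phi)=\Db$. In a
holomorphic frame
$A=H^{-1}\partial_{z}H\,dz+\frac12H^{-1}\partial_{t}H\,dt$ and
$\Phi=-\frac i2H^{-1}\partial_{t}H$, and therefore
\[
\ast F_{A}-d_{A}\Phi=\tfrac i2K(H)\,dt,\qquad K(H)=\Db\cdot(H^{-1}DH).
\]
For a line bundle with $H=e^{\varphi}$ we have $K(H)=\Delta\varphi$, and in the
corresponding unit frame
\begin{equation}\label{eqn:Abelian}
\Phi=-\tfrac i2\partial_{t}\varphi,\qquad
A=\tfrac i2(\partial_{x}\varphi\,dy-\partial_{y}\varphi\,dx).
\end{equation}

Now let $E$ have rank $2$, and write $K^{\circ}$ for the trace-free part of
$K$. The pair induced on the $SO(3)$--bundle $\mathfrak{su}(E,H)$ is a monopole
if and only if $K^{\circ}(H)=0$. Since $\tr K(H)=\Delta\log\det H$, in a
holomorphic frame $K^{\circ}(H)=K(H/\sqrt{\det H})$. In particular $K^{\circ}$
is unchanged when $H$ is multiplied by a positive function.

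Fix a metric $H_{0}$, with associated pair $(A_{0},\Phi_{0})$, and use it to
define adjoints and Hilbert--Schmidt norms. Set
$\cD=(\nabla_{A_{0}},[\Phi_{0},\,\cdot\,])$. If $g$ is self-adjoint then so are
the components of $\cD g$, whence $|\Db g|=|\cD g|$. The next identity is a
variant of \cite[Lemma 3.1]{Simpson}.

\begin{lemma}\label{lem:Identity}
Suppose that $H=H_{0}h$ satisfies $K^{\circ}(H)=0$ and $\det h=1$. Set
$u=\tr h$ and $g=h/u$. Then
\[
\Delta\log u=|(\Db g)g^{-1/2}|^{2}-\tr\big(gK^{\circ}(H_{0})\big).
\]
\end{lemma}
\begin{proof}
We have $H^{-1}DH=H_{0}^{-1}DH_{0}+h^{-1}(\Db h)^{\ast}$ and
$K(H)-K(H_{0})=-K^{\circ}(H_{0})$. Apply $\Db\,\cdot$ to the first equation,
multiply by $h$ and take the trace. This gives
\[
\Delta u=|(\Db h)h^{-1/2}|^{2}-\tr\big(hK^{\circ}(H_{0})\big).
\]
Substitute $h=ug$. As $\tr g=1$ and $\tr\Db g=0$, the first term on the right
becomes $u|(\Db g)g^{-1/2}|^{2}+u^{-1}|\nabla u|^{2}$, and the formula follows.
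\end{proof}

\subsection{The equation on compact sets}

Donaldson's theorem \cite[Theorem 1]{Donaldson} is the following.
\emph{Given a holomorphic vector bundle over a compact connected K\"ahler
manifold with non-empty smooth boundary, every smooth Hermitian metric over the
boundary has a unique extension, smooth up to the boundary, whose Chern
connection has zero mean curvature.}

\begin{lemma}\label{lem:Dirichlet}
Over any compact connected domain $Y\subset X$ with smooth boundary there is a
metric $H=H_{0}h$ with $K^{\circ}(H)=0$, $\det h=1$ and $h|_{\partial Y}=1$.
\end{lemma}
\begin{proof}
Apply Donaldson's theorem to the pull-back of $E$ to $Y\times\Sph^{1}_{t'}$,
with the flat metric and complex coordinates $z$ and $t+it'$. By uniqueness the
solution is independent of $t'$, and then the equation reads $K(H)=0$. Multiply
by a positive function to achieve $\det h=1$.
\end{proof}

Interior estimates for bounded solutions are well known, \emph{cf.}\
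Bando--Siu \cite{BS}. We include a proof.

\begin{lemma}\label{lem:Interior}
Let $H$ be a smooth map from the unit ball in $\R^{3}$ to the positive
Hermitian $2\times2$ matrices, with $K(H)=0$ and $\det H=1$. For every $l$, the
norm $\|H\|_{C^{l}(B_{1/2})}$ is bounded in terms of $l$ and $\sup|H|$.
\end{lemma}
\begin{proof}
The equation can be written $\Delta H=(DH)^{\dagger}\cdot H^{-1}DH$, so by
elliptic regularity it suffices to bound
$\max_{|x|\leq3/4}(\frac34-|x|)|\nabla H|$. Suppose that this quantity tends to
infinity along a uniformly bounded sequence of solutions. Rescale around the
maximum points so that $|\nabla H(0)|=1$. Then $|\nabla H|\leq2$ on larger and
larger balls, and a subsequence converges smoothly to a bounded non-constant
solution $H$ on $\R^{3}$.

Since $\Delta H$ is positive semi-definite, $e^{\dagger}He$ is subharmonic for
every $e\in\C^{2}$. By the mean value inequality, the averages over $B_{R}$ of
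a bounded subharmonic function tend to its supremum as $R\to\infty$. Hence the
averages of $H$ tend to a matrix $H_{\infty}$ with $H\leq H_{\infty}$
everywhere. The non-negative function $\tr(H_{\infty}-H)$ has infimum $0$, so
$\det H_{\infty}=1=\det H$. Together with $H\leq H_{\infty}$ this forces
$H\equiv H_{\infty}$, a contradiction.
\end{proof}

\section{The initial approximate solution}\label{sec:Approximate}

\subsection{The spectral curve}

Set $Q(z)=\prod_{i=1}^{n}(z-m_{i})$. The hypotheses of Theorem \ref{thm:Main}
enter through the following lemma.

\begin{lemma}\label{lem:Polynomial}
There is a polynomial $P$ with the following properties.
\begin{itemize}
\item[(i)] For large $r$ the roots $\lambda_{\pm}$ of
$\lambda^{2}-P\lambda+Q=0$ are holomorphic functions of $z$, and
\[
\lambda_{+}/\lambda_{-}=z^{k_{\infty}}e^{2\pi f},\qquad
f=v+ib+\frac{\mu}{2\pi z}+O(z^{-2}),
\]
with $f$ holomorphic at $z=\infty$.
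\item[(ii)] The discriminant $P^{2}-4Q$ has a zero of odd order.
\end{itemize}
\end{lemma}
\begin{proof}
Set $\kappa=e^{\pi(v+ib)}$ and $\Lambda=\kappa z^{k-1}(z-z_{\ast})$. Let $P$ be
any polynomial such that $P=\Lambda+Q/\Lambda+O(z^{k-2})$ as $z\to\infty$. When
$k\geq2$ its constant term is arbitrary.

The quadratic equation for $z^{-k}\lambda$ has coefficients holomorphic at
$z=\infty$. Up to $O(z^{-2})$ they agree with those of the equation with roots
$z^{-k}\Lambda$ and $z^{-k}Q/\Lambda$. At $z=\infty$ the first root is
$\kappa$, while the second is $0$ if $n<2k$ and $\kappa^{-1}$ if $n=2k$. These
are distinct, because $v>0$ in the latter case. Hence there is a holomorphic
root $\lambda_{+}=\Lambda(1+O(z^{-2}))$, and (i) follows by expanding
$\lambda_{+}/\lambda_{-}=\lambda_{+}^{2}/Q$.

If (ii) fails then $P^{2}-4Q$ is a square, so $\lambda_{\pm}$ are polynomials
with product $Q$. Thus $\lambda_{+}=\kappa\prod_{i\in I}(z-m_{i})$, where
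$|I|=k$ and $\sum_{i\in I}m_{i}=z_{\ast}$. For $k=1$ this is excluded by
hypothesis. For $k\geq2$ it leaves finitely many possibilities for
$P=\lambda_{+}+Q/\lambda_{+}$, which we avoid by the choice of constant term.
\end{proof}

\subsection{The bundle}

Cut $X$ into slabs along the planes $t=0$ and $t=t_{i}$, and take the trivial
bundle $\C^{2}$ over each slab. Reglue so that, in the direction of increasing
$t$, the coordinates of a vector are multiplied by
\[
\diag\Big(1,\prod_{i:\,t_{i}=c}(z-m_{i})\Big)\ \text{ across }t=c\neq0,
\qquad
\begin{pmatrix}P&-1\\1&0\end{pmatrix}\ \text{ across }t=0 .
\]
These matrices are holomorphic, and invertible away from the points $p_{i}$.
They therefore define a holomorphic bundle $E\to X$. For
$z\notin\{m_{1},\dots,m_{n}\}$ the monodromy of $\partial_{t}$ around
$\{z\}\times\Sph^{1}$, in the frame of the slab just above $t=0$, is
\[
M(z)=\begin{pmatrix}P&-Q\\1&0\end{pmatrix}.
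\]
Its characteristic polynomial is $\lambda^{2}-P\lambda+Q$. The next lemma takes
the place of stability.

\begin{lemma}\label{lem:No:Line}
There is no bounded section $g\in W^{1,2}_{\mathrm{loc}}(X;\End E)$ which is
almost everywhere a projection of rank $1$ and satisfies
$(\partial_{t}g)(1-g)=0$.
\end{lemma}
\begin{proof}
Suppose that $g$ exists. For almost every $z$ it is absolutely continuous on
$\{z\}\times\Sph^{1}$. If $\partial_{t}e=0$ then $ge$ solves the linear
equation $\partial_{t}(ge)=(\partial_{t}g)(ge)$, so it vanishes either nowhere
or identically. Hence $\ker g$ is parallel along the circle, and in the slab
above $t=0$ it is an eigenline of $M(z)$. The eigenvalue
$\lambda=\tr\big(M(1-g)\big)$ is of class $W^{1,2}_{\mathrm{loc}}$ on the slab,
and $(2\lambda-P)^{2}=P^{2}-4Q$.

Let $z_{0}$ be a zero of $P^{2}-4Q$ of odd order. By Fubini's theorem,
$\lambda$ is continuous on almost every circle
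$\{|z-z_{0}|=\epsilon,\ t=\mathrm{const}\}$. But for small $\epsilon$ the
function $P^{2}-4Q$ has odd winding number on such a circle, so it has no
continuous square root there.
\end{proof}

\subsection{The metric}

Define a length scale on the ends by $s=\rho/2$ near $p_{i}$ and $s=1/\log r$
at infinity.

\begin{prop}\label{prop:Background}
There is a metric $H_{0}$ on $E$ such that the following holds on each end.
\begin{itemize}
\item[(i)] $K(H_{0})=0$, and there is an orthogonal holomorphic splitting
$E=L_{1}\oplus L_{2}$. Thus
$\mathfrak{su}(E,H_{0})=\underline{\R}\oplus L$ with $L=\Hom(L_{2},L_{1})$.
\item[(ii)] At $p_{i}$ the abelian monopole induced on $L$ is the model. At
infinity it is given by \eqref{eqn:Model} with the function $f$ of Lemma
\ref{lem:Polynomial}.
\item[(iii)] Over each ball $B_{s(x)}(x)$ there is a holomorphic frame adapted
to the splitting in which, after rescaling to the unit ball, $H_{0}$ and
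$H_{0}^{-1}$ are bounded in every $C^{l}$, uniformly in $x$.
\end{itemize}
\end{prop}
\begin{proof}
We define $H_{0}$ on the ends and extend it arbitrarily.

Near $p_{i}$, use coordinates centred at $p_{i}$ and let $L_{1},L_{2}$ be the
two coordinate lines. Then $L_{1}$ is trivial and we give it the constant
metric. The bundle $L_{2}$ has a holomorphic frame $e'$ away from the positive
$t$--axis and a holomorphic frame $e''$ away from the negative one. Absorbing a
non-vanishing factor into $e''$, we have $e'=ze''$. Set
\[
|e'|^{2}=\rho-t,\qquad |e''|^{2}=(\rho+t)^{-1}.
\]
This is consistent because $\rho^{2}-t^{2}=|z|^{2}$. The functions
$\log(\rho\mp t)$ are harmonic, and \eqref{eqn:Abelian} gives
$\phi=-\frac{1}{2\rho}$ on $L=L_{2}^{-1}$. Property (iii) follows from
homogeneity, using a constant multiple of $e'$ if $t(x)\leq0$ and of $e''$
otherwise.

At infinity, let $e_{\pm}$ be the $\partial_{t}$--parallel sections over
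$\{r>R\}\times\R$ which, just above $t=0$, equal the eigenvectors
$(\lambda_{\pm},1)$ of $M$. They are holomorphic and
$e_{\pm}(z,t+2\pi)=\lambda_{\pm}e_{\pm}(z,t)$. Let $e_{-}$ span $L_{1}$ and
$e_{+}$ span $L_{2}$, and set
\[
|e_{+}|^{2}=|\lambda_{+}|^{t/\pi},\qquad
|e_{-}|^{2}=|\lambda_{-}|^{t/\pi}r^{\gamma},\qquad
\gamma=k_{\infty}+\alpha/\pi .
\]
These metrics descend to $X$ and their logarithms are harmonic. The frame
$e=e_{-}\otimes e_{+}^{-1}$ of $L$ has
\[
\log|e|^{2}=-\tfrac{t}{\pi}(k_{\infty}\log r+2\pi\Re f)+\gamma\log r .
\]
So by \eqref{eqn:Abelian}, in the frame $e/|e|$,
\[
\phi=\tfrac{k_{\infty}}{2\pi}\log r+\Re f,\qquad
A=i\Big(-\tfrac{k_{\infty}t}{2\pi}\,d\theta-t\,d(\Im f)
+\tfrac{\gamma}{2}\,d\theta\Big).
\]
In the frame $e^{it\Im f}e/|e|$ sections have the periodicity of the model and
the pair becomes \eqref{eqn:Model}. Finally, if $x=(z_{0},t_{0})$, multiply
$e_{\pm}$ by local holomorphic functions of $z$ to obtain frames of squared
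norm $|\lambda_{\pm}|^{(t-t_{0})/\pi}$. Then (iii) holds because
$\log|\lambda_{\pm}|=O(\log r)$ and its derivatives are bounded.
\end{proof}

\section{Deformation}\label{sec:Deformation}

We now correct $H_{0}$ to an exact solution.

\begin{prop}\label{prop:Bounded}
There is a smooth metric $H=H_{0}h$ on $E$ such that $K^{\circ}(H)=0$,
$\det h=1$ and $h$ is bounded.
\end{prop}
\begin{proof}
Let $Z\subset X$ be a non-empty compact set containing the support of
$K^{\circ}(H_{0})$. For large $j$ let $X_{j}$ be the complement in
$\{r\leq j\}$ of the balls $B_{1/j}(p_{i})$, and let $H_{0}h_{j}$ be the
solution on $X_{j}$ given by Lemma \ref{lem:Dirichlet}. Set $u_{j}=\tr h_{j}$,
$g_{j}=h_{j}/u_{j}$ and $N_{j}=\max\log u_{j}$. By Lemma \ref{lem:Interior} and
a diagonal argument it suffices to show that $N_{j}$ is bounded. Suppose
instead that $N_{j}\to\infty$ along a subsequence. We pass to further
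subsequences without comment.

\emph{Step 1: $u_{j}\to\infty$ almost everywhere.} We have $u_{j}\geq2$, with
equality on $\partial X_{j}$. By Lemma \ref{lem:Identity},
$\Delta\log u_{j}\geq-|K^{\circ}(H_{0})|$, so the maximum principle shows that
$N_{j}$ is attained in $Z$. Thus $F_{j}=N_{j}-\log u_{j}$ is non-negative,
vanishes at a point of $Z$ and satisfies $\Delta F_{j}\leq C$. By the mean
value inequality, its average over a ball $B_{\epsilon}(x)$ is at most
$F_{j}(x)+C\epsilon^{2}$. A bound on this average bounds $F_{j}$ at some point
of any given smaller ball. Proceeding along chains of balls, we find that
$F_{j}$ is bounded in $L^{1}_{\mathrm{loc}}(X)$, and the claim follows.

\emph{Step 2: an energy bound.} The outward normal derivative of $u_{j}$ on
$\partial X_{j}$ is non-positive. Integrating Lemma \ref{lem:Identity}
therefore gives
\[
\int_{X_{j}}|(\Db g_{j})g_{j}^{-1/2}|^{2}\leq\int_{X}|K^{\circ}(H_{0})| .
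\]
Since $0<g_{j}<1$ and $g_{j}(1-g_{j})=\det g_{j}=u_{j}^{-2}$, we have
\[
|\nabla_{A_{0}}g_{j}|\leq|\Db g_{j}|\leq|(\Db g_{j})g_{j}^{-1/2}|,\qquad
|(\Db g_{j})(1-g_{j})|\leq u_{j}^{-1}|(\Db g_{j})g_{j}^{-1/2}| .
\]

\emph{Step 3: the limit.} By the first of these inequalities, $g_{j}$ converges
to some $g$ weakly in $W^{1,2}_{\mathrm{loc}}$ and almost everywhere. By Step 1,
$\tr g=1$ and $\det g=0$, so $g$ is a projection of rank $1$. By Step 1 and the
second inequality, $(\Db g_{j})(1-g_{j})\to0$ in $L^{1}_{\mathrm{loc}}$. Hence
$(\Db g)(1-g)=0$, which contradicts Lemma \ref{lem:No:Line}.
\end{proof}

\section{Asymptotics}\label{sec:Asymptotics}

Let $h$ be as in Proposition \ref{prop:Bounded}. The aim of this section is the
following estimate.

\begin{prop}\label{prop:Asymptotics}
For $l=1,2$ we have $|\cD^{l}h|=O(\rho^{\tau-l})$ at each $p_{i}$, for every
$\tau<\frac12$, and $|\cD^{l}h|=O(r^{-1-l})$ at infinity.
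\end{prop}

Fix an end. With respect to $E=L_{1}\oplus L_{2}$ write
\[
h=\begin{pmatrix}e^{\psi}&e^{\psi}w\\
e^{\psi}w^{\ast}&e^{\psi}|w|^{2}+e^{-\psi}\end{pmatrix},
\]
where $\psi$ is a bounded real function and $w$ is a bounded section of $L$.
The operator $\cD$ acts on $\psi$ as $\nabla$ and on $w$ as $(\nabla,i\phi)$,
and it suffices to prove the estimates for $\psi$ and $w$.

\subsection{The equations on an end}

In a holomorphic frame adapted to the splitting, divide $H_{0}$ and $H$ by
$\sqrt{\det H_{0}}$. Then $H_{0}=\diag(a_{0},a_{0}^{-1})$ with $\log a_{0}$
harmonic, and the first row of $H$ is $(a,aw)$ with $a=a_{0}e^{\psi}$. The
entries in the first column of $H^{-1}DH$ are $D\log a-a^{2}wD\bar w$ and
$a^{2}D\bar w$. Hence $K(H)=0$ gives $D\cdot(a^{2}\Db w)=0$ and
$\Delta\log a=a^{2}\,\Db w\cdot D\bar w$. As the metric on $L$ is $a_{0}^{2}$,
these are Yang's equations \cite{Yang} in the form
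\begin{equation}\label{eqn:Yang}
\Db^{\ast}(e^{2\psi}\Db w)=0,\qquad\Delta\psi=e^{2\psi}|\Db w|^{2}.
\end{equation}

\begin{lemma}\label{lem:Agmon}
Set $\Theta=\exp(\sup\psi-\inf\psi)$. Let $\chi$ be a bounded Lipschitz
function on the end that vanishes near its boundary sphere or torus. At
infinity assume also that $\chi$ and $\nabla\chi$ decay exponentially. Then
\[
\int|\nabla(\chi w)|^{2}+\phi^{2}|\chi w|^{2}\leq
\Theta^{2}\int|\nabla\chi|^{2}|w|^{2}.
\]
\end{lemma}
\begin{proof}
Since $w$ is bounded and points have zero capacity, a cut-off argument and
Fatou's lemma reduce us to compactly supported $\chi$. Pair the first equation
in \eqref{eqn:Yang} with $\chi^{2}w$ and take the real part, to get
\[
\int e^{2\psi}|\Db(\chi w)|^{2}=\int e^{2\psi}|\nabla\chi|^{2}|w|^{2}.
\]
On $L$ we have $\Db=(\nabla_{x}+i\nabla_{y},\nabla_{t}+\phi)$ and
$F_{xy}=i\partial_{t}\phi$. Therefore
$\Db^{\ast}\Db=\nabla^{\ast}\nabla+\phi^{2}$, and the inequality follows.
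\end{proof}

Integral estimates become pointwise ones by interpolation.

\begin{lemma}\label{lem:Interpolation}
Let $\zeta$ be either $w$ or $\psi$ minus a constant. For all $l\geq0$ and
$0\leq\vartheta<1$ there is a constant $C$ such that, with $s=s(x)$,
\[
s^{l}|\cD^{l}\zeta|(x)\leq
C\Big(s^{-3}\int_{B_{s}(x)}|\zeta|^{2}\Big)^{\vartheta/2}.
\]
\end{lemma}
\begin{proof}
Rescale $B_{s}(x)$ to the unit ball. By Proposition
\ref{prop:Background}.(iii) and Lemma \ref{lem:Interior}, $\zeta$ and the
coefficients of $\cD$ are uniformly bounded in every $C^{l'}(B_{1/2})$. For
large $l'$ the Gagliardo--Nirenberg inequality gives
$\|\zeta\|_{C^{l}}\leq
C\|\zeta\|_{L^{2}}^{\vartheta}\|\zeta\|_{C^{l'}}^{1-\vartheta}$ on $B_{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:Asymptotics} at the singularities}

Take $p_{i}$ as the origin.

\emph{Step 1: $\psi$ has a limit at $0$.} Set $F=\Delta\psi$. By
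\eqref{eqn:Yang} and Lemma \ref{lem:Interpolation} with $\vartheta=0$, we have
$0\leq F\leq C\rho^{-2}$. Being bounded and subharmonic, $\psi$ extends across
$0$, and its Laplacian has no point mass there. On a smaller ball $B$ we thus
have
\[
\psi=\text{harmonic}-N,\qquad N(x)=\int_{B}\frac{F(y)}{4\pi|x-y|}\,dy .
\]
As $\psi$ is bounded, Fatou's lemma gives $N(0)<\infty$. Let
$0<\eta<\frac12$. The region $|x-y|<\eta|x|$ contributes at most $C\eta^{2}$ to
$N(x)$. On its complement $|x-y|^{-1}\leq(1+\eta^{-1})|y|^{-1}$, so by
dominated convergence the remaining contribution tends to $N(0)$ as $x\to0$.
Since $\eta$ is arbitrary, $N$ is continuous at $0$.

\emph{Step 2: decay of $w$.} Compactly supported sections $\zeta$ of $L$
satisfy
\[
\int|\nabla\zeta|^{2}+\phi^{2}|\zeta|^{2}\geq
\Big(\frac14+\frac12+\frac14\Big)\int\rho^{-2}|\zeta|^{2}.
\]
The first term comes from Hardy's inequality in the radial direction, and the
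third from $\phi^{2}=\frac{1}{4\rho^{2}}$. The second comes from the spherical
directions: on the unit sphere $L$ has constant curvature of norm $\frac12$, so
its connection Laplacian is at least $\frac12$ by the Weitzenb\"ock formula.

Fix $\frac12<\beta<1$. By Step 1 we can shrink the end so that
$\beta\Theta<1$. In Lemma \ref{lem:Agmon} take
$\chi=\max(\rho,\epsilon)^{-\beta}$, cut off near the boundary sphere. Away
from the cut-off region $|\nabla\chi|\leq\beta\chi/\rho$, and so
\[
\|\rho^{-1}\chi w\|_{L^{2}}\leq\beta\Theta\|\rho^{-1}\chi w\|_{L^{2}}+C,
\]
where the norms are finite and $C$ is independent of $\epsilon$. Letting
$\epsilon\to0$ we obtain $\int\rho^{-2-2\beta}|w|^{2}<\infty$. Hence
$s^{-3}\int_{B_{s}(x)}|w|^{2}=O(\rho^{2\beta-1})$. Taking $\beta$ and
$\vartheta$ close to $1$ in Lemma \ref{lem:Interpolation} gives
$|\cD^{l}w|=O(\rho^{\tau-l})$ for all $\tau<\frac12$.

\emph{Step 3: decay of $\nabla\psi$.} Now $F=O(\rho^{2\tau-2})$ for all
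$\tau<\frac12$, so $F\in L^{2}$ and $N\in W^{2,2}\subset C^{0,1/2}$. Thus
$\psi-\psi(0)=O(\rho^{1/2})$, and Lemma \ref{lem:Interpolation} gives
$|\nabla^{l}\psi|=O(\rho^{\tau-l})$ for $l\geq1$. \qed

\subsection{Proof of Proposition \ref{prop:Asymptotics} at infinity}

Since $k_{\infty}>0$ or $v>0$, on the end $\phi\geq\phi_{0}$ for a constant
$\phi_{0}>0$. Fix $0<\epsilon<\phi_{0}/\Theta$. In Lemma \ref{lem:Agmon} take
$\chi=e^{\epsilon\min(r,2T-r)}$, cut off near the boundary torus. Then
\[
\phi_{0}\|\chi w\|_{L^{2}}\leq\epsilon\Theta\|\chi w\|_{L^{2}}+C,
\]
with $C$ independent of $T$. Letting $T\to\infty$ we obtain
$\int e^{2\epsilon r}|w|^{2}<\infty$. As $s^{-1}=\log r$, Lemma
\ref{lem:Interpolation} shows that every $\cD^{l}w$ decays exponentially, and
that the derivatives of $\psi$ grow at most like powers of $\log r$. By
\eqref{eqn:Yang}, $\Delta\psi$ decays exponentially together with all its
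derivatives.

Lift the bounded function $\psi$ to $\R^{3}$. Interior estimates for the
Poisson equation on balls of radius $r/2$ give $|\nabla^{l}\psi|=O(r^{-l})$ for
all $l$. Let $\psi_{0}(z)$ be the average of $\psi$ over $\{z\}\times\Sph^{1}$.
A periodic function of mean zero is bounded by a constant times the supremum of
any of its derivatives. Hence $\psi-\psi_{0}$ and its derivatives decay faster
than any power of $r$.

Finally, regard $\psi_{0}$ as a function of $1/z$. It is bounded on a punctured
disc and its Laplacian extends smoothly across the origin. So $\psi_{0}$ itself
extends smoothly, and $|\nabla^{l}\psi_{0}|=O(r^{-1-l})$ for $l\geq1$. \qed

\section{Existence results}\label{sec:Existence}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The metric $H$ of Proposition \ref{prop:Bounded} defines a monopole on
$\mathfrak{su}(E,H)$. Suppose that $\sigma$ is a non-zero parallel section
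commuting with $\Phi$. Then $\partial_{t}\sigma=0$, and the projection onto an
eigenline of $\sigma$ contradicts Lemma \ref{lem:No:Line}. So the monopole is
irreducible.

Transport it to $\mathfrak{su}(E,H_{0})$ by the isometry
\[
h^{1/2}=\frac{1+h}{\sqrt{2+\tr h}}\colon(E,H)\longrightarrow(E,H_{0}).
\]
This replaces $\Db$ with $\Db-(\Db h^{1/2})h^{-1/2}$. Hence the monopole
differs from the pair induced by $H_{0}$ by a term $\xi$ whose components are,
up to constant factors, the self-adjoint and skew-adjoint parts of the
components of $(\Db h^{1/2})h^{-1/2}$. As $h$ and $h^{-1}$ are bounded,
\[
|\xi|\leq C|\cD h|,\qquad|\cD\xi|\leq C\big(|\cD^{2}h|+|\cD h|^{2}\big).
\]
By Proposition \ref{prop:Background}.(ii), the pair induced by $H_{0}$ equals
the model at $p_{i}$. At infinity it differs from the model by a diagonal term
which is $O(r^{-2})$ and has derivative $O(r^{-3})$. Replacing
$(A_{0},\Phi_{0})$ with $(A,\Phi)$ in $\cD$ only introduces quadratic terms.
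Proposition \ref{prop:Asymptotics} therefore gives \eqref{eqn:Decay} with the
stated rates.
\end{proof}

The precise statement in \cite[\S6.1]{F2} concerns a configuration space
$\mathcal{C}_{\underline{\delta}}$, for small $\delta>0$. This space is built
on a base point $c$ that satisfies the boundary conditions with rate $1$, and
it contains all the smooth pairs $c+\xi$ with
\begin{equation}\label{eqn:Sobolev}
\begin{aligned}
\rho^{-\delta-\frac12}|\xi|
+\rho^{-\delta+\frac12}\big(|\nabla_{A}\xi|+|[\Phi,\xi]|\big)&\in L^{2}
&&\text{at each }p_{i},\\
r^{\delta}|\xi|+r^{\delta+1}\big(|\nabla_{A}\xi|+|[\Phi,\xi]|\big)&\in L^{2}
&&\text{at infinity.}
\end{aligned}
\end{equation}

\begin{cor}\label{cor:Existence}
Assume the hypotheses of Theorem \ref{thm:Main}, and let $c$ be any pair on an
$SO(3)$--bundle $V$ satisfying the boundary conditions with rate $1$. Then
there is an irreducible monopole $c+\xi$ on $V$ such that \eqref{eqn:Sobolev}
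holds for all $0<\delta<\frac12$.
\end{cor}
\begin{proof}
Comparing both bundles with the models gives an isomorphism
$\mathfrak{su}(E,H_{0})\simeq V$ over the ends. Under it our monopole differs
from $c$ by a term that satisfies \eqref{eqn:Decay} for all $\tau<\frac12$, and
\eqref{eqn:Decay} implies \eqref{eqn:Sobolev} when $\delta<\tau$. It remains to
extend the isomorphism over the complement $Y$ of the ends, a solid torus with
$n$ balls removed.

The group $SO(3)$ is connected, with $\pi_{1}=\Z_{2}$ and $\pi_{2}=0$. So the
only obstruction lies in $H^{2}(Y,\partial Y;\Z_{2})\simeq\Z_{2}$, and it is
detected on the disc $Y\cap\{t=0\}$. If it does not vanish, we repeat the
construction with $\alpha+2\pi$ in place of $\alpha$. The bundle $E$ is
unchanged, while $H_{0}$ and the identifications of $L$ with the model bundles
depend continuously on $\alpha$. The models at infinity for $\alpha$ and
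$\alpha+2\pi$ are related by the gauge transformation $e^{i\theta}$, which
along the boundary of the disc is the non-trivial loop in $SO(3)$. The new
obstruction therefore vanishes.
\end{proof}

In \cite{F2} the origin is chosen so that $\mu=m_{1}+\dots+m_{n}$, that is,
$z_{\ast}=0$. It is assumed there that $v>0$ if $n=2k$, and when $k=1$ the
separation hypothesis gives $|m_{i}|\geq5$ for all $i$. Hence Corollary
\ref{cor:Existence} applies in every case of the existence theorem of
\cite{F2}, and shows that $\mathcal{C}_{\underline{\delta}}$ contains
irreducible monopoles. By \cite{F1}, for generic parameters
$\mathcal{M}_{n,k}$ is then a non-empty smooth hyperk\"ahler manifold of
dimension $4k-4$.

\end{document}
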